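\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RN}{\mathcal{R}_N}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Law}{\operatorname{Law}}

\title[Singular McKean-Vlasov SDEs with arbitrary noise]{Singular McKean-Vlasov SDEs with arbitrary noise via relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

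\begin{abstract}
We prove strong well-posedness and quantitative propagation of chaos for singular repulsive interactions driven by an arbitrary additive noise. The noise may be a fractional Brownian motion of any Hurst index, a L\'evy process, a deterministic forcing, or zero, and our constants do not depend on it. For a kernel with a $W^{1,p}$ singularity, $1<p\le2$, that is dominated by its divergence, the relative entropy of the $N$-particle system is $O(N^{2-p})$, and trajectories converge at rate $N^{-(p-1)/2}$ on every finite time interval. This covers the repulsive Riesz forces $x|x|^{-s-2}$ in the whole sub-Coulomb range $-1\le s<d-2$. We then show that the Coulomb exponent is the threshold for such a theory. At $s=d-2$ the entropy estimate is false. For every $s>d-2$ and $d\ge2$ we construct a noise with smooth paths, equal to zero with probability arbitrarily close to one, under which the repulsive gas collapses to a point along a subsequence of $N$.
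\end{abstract}

\maketitle

\section{Introduction}

The McKean-Vlasov SDE
\begin{equation}\label{mv}
d\bar X_t=(K*\rho_t)(\bar X_t)\,dt+dW_t,\qquad \rho_t=\Law(\bar X_t),
\end{equation}
on $\R^d$ is expected to govern, as $N\to\infty$, a typical particle of the system
\begin{equation}\label{ps}
dX^i_t=\frac1N\sum_{j\ne i}K(X^i_t-X^j_t)\,dt+dW^i_t,\qquad i=1,\dots,N,
\end{equation}
in which $W^1,\dots,W^N$ are independent copies of $W$. Both equations are read in integral form, so they make sense for any c\`adl\`ag process $W$.

When $K$ is Lipschitz, the law of $W$ plays no role in this limit. This goes back to Tanaka \cite{Tan} and was developed by Coghi, Deuschel, Friz and Maurelli \cite{CDFM}. Galeati, Harang and Mayorcas \cite{GHM} extended the well-posedness theory of the limit equation, for general continuous noise, to several non-Lipschitz classes of drifts. We ask for which \emph{singular} interactions the mean field limit still holds for every noise.

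The available arguments for unbounded $K$ are each tied to a particular noise. Those based on the Girsanov transform, such as the relative entropy approach of Lacker \cite{Lac} and Han \cite{Han}, need a Gaussian noise that dominates the drift at small scales. In this way \cite{Han} solves the limit equation for Brownian and fractional noise, and it names stable noise and very singular convolution kernels among the cases the approach does not reach. Riesz interactions have been treated by trajectory estimates and modulated energies when $W=0$ \cite{Hau,Ser,NS}, and by It\^o calculus or the Fokker-Planck equation when $W$ is a Brownian motion \cite{JW,BJW,RS}. The duality method of \cite{BDJ} needs no diffusion and treats square integrable interactions. Its refinements \cite{DJ2,DJ3} reach stronger singularities for second order systems.

We show that for repulsive interactions the relative entropy method needs nothing from the noise. Here is the outline. Condition on the noise, and let $u(x,w)$ be the gradient of the logarithm of the density of $\bar X_t$ given $W=w$. Let $H_t$ be the relative entropy of the pairs $Z^i=(X^i_t,W^i)$ with respect to $N$ independent copies of $(\bar X_t,W)$. Liouville's formula gives, as in Jabin and Wang \cite{JW},
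\begin{equation}\label{outline}
\frac{d}{dt}H_t=-\frac1N\sum_{i\ne j}\E\,\bar\varphi(Z^i,Z^j)+O(1),\qquad
\varphi(z,z')=\dv K(x-x')+K(x-x')\cdot u(x,w),
\end{equation}
where the bar denotes centering in both variables. No Fisher information is available to absorb the singularity of $K$.

\subsubsection{Repulsion in place of diffusion}
For $K(x)=x|x|^{-s-2}$ with $s<d-2$, the divergence $(d-2-s)|x|^{-s-2}$ is positive and more singular than $K$. Hence $\varphi$ is bounded below as soon as $u$ is bounded. We prove an entropy inequality for centered pair sums that needs only such a one-sided bound (Proposition \ref{pair}), and it closes \eqref{outline}. Attaching a slightly biased random sign to each particle turns the same inequality into an estimate on the forces, and so on the trajectories.

\subsubsection{Non-Markovian and discontinuous noise}
For fractional Brownian motion with Hurst index $H$, Galeati, L\^e and Mayorcas \cite{GLM} prove propagation of chaos for kernels of Besov regularity $\alpha>1-\frac1{2H}$. For Riesz forces, of either sign, this means $H<\frac1{2(s+2)}$. In the repulsive sub-Coulomb case we remove every restriction on $H$. The same theorem covers stable processes, degenerate noise, and self-propelled particles with no diffusion in position.

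\subsubsection{The Coulomb threshold}
Without noise the mean field limit for Riesz forces holds for all $s<d$ \cite{Ser}, so one might expect $s<d-2$ to be a technical restriction. It is not. A particle forced to move rapidly over a sphere acts on the others as a charged shell. At $s=d-2$ such a shell exerts no force on its interior. For $s>d-2$ it pushes inwards with a force that blows up at the shell, and it becomes an impenetrable wall even though its charge is only $1/N$. By shrinking the sphere, a few particles compress all the others.

\subsection{List of main results}

Standard facts on relative entropy and Sobolev functions are collected in Appendix \ref{app}. Fix $T>0$. Let $\D$ be the Skorokhod space of c\`adl\`ag paths $w:[0,T]\to\R^d$ with $w_0=0$, and write $\|x\|_T=\sup_{t\le T}|x_t|$ for any path $x$. We identify a density with its law. In \eqref{mv}, $\bar X_0$ has law $\rho_0$ and is independent of $W$.

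\subsubsection{Results for general kernels}
We use the following assumptions.
\begin{itemize}
\item[$(\mathbf A)$] $K=K_1+K_2$, where $K_1\in W^{1,p}(\R^d;\R^d)$ has compact support, $1<p\le 2$, and $K_2$ is bounded and Lipschitz.
\item[$(\mathbf B)$] For every $\epsilon>0$ there is $C_\epsilon\in(0,\infty)$ such that
$$|K|\le\epsilon\dv K+C_\epsilon\qquad\text{almost everywhere.}$$
\item[$(\mathbf C)$] $\rho_0$ is a positive probability density and $\log\rho_0$ is Lipschitz.
\end{itemize}
We do not assume that $K$ is odd or a gradient. Note that $(\mathbf B)$ implies $\dv K\ge -C_1$, and $(\mathbf C)$ implies that $\rho_0$ is bounded.

Each particle may have its own noise law. Given $\nu_1,\dots,\nu_N\in\mathcal P(\D)$, the reference law of the data $(X_0^i,W^i)_{i\le N}$ is
$$\Pi_0:=\bigotimes_{i=1}^N(\rho_0\otimes\nu_i).$$
In the spirit of \cite{DL}, we call a solution of \eqref{ps} \emph{regular} if, for some constant $c$ and every $t$, the conditional law of $(X^1_t,\dots,X^N_t)$ given $(W^1,\dots,W^N)$ has density at most $c$.

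\begin{theorem}\label{thmwp}
Assume $(\mathbf A)$, $(\mathbf B)$ and $(\mathbf C)$.
\begin{enumerate}
\item For every noise law $\nu\in\mathcal P(\D)$, equation \eqref{mv} has a strong solution with $\sup_{t\le T}\|\rho_t\|_\infty<\infty$. It is unique in this class, pathwise and in law. The field $E_t:=K*\rho_t$ is bounded and Lipschitz, uniformly in $t$ and $\nu$.
\item For all $\nu_1,\dots,\nu_N\in\mathcal P(\D)$, the system \eqref{ps} with data of law $\Pi_0$ has a strong regular solution. It is pathwise unique among regular solutions.
\end{enumerate}
(Proof given in Sections \ref{seclimit} and \ref{secparticles}.)
\end{theorem}

The solution of \eqref{ps} is a measurable function of the data, defined $\Pi_0$-almost surely. It is therefore also defined when the data have any law $P_0\ll\Pi_0$.

Let $E$ be the field of \eqref{mv} for the noise law $\nu=\frac1N\sum_i\nu_i$, and define $\bar X^i$ from the same data as $X^i$ by
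$$\bar X^i_t=X^i_0+\int_0^tE_r(\bar X^i_r)\,dr+W^i_t.$$
Let $\Pi_t$ be the law of $(\bar X^i_t,W^i)_{i\le N}$ under $\Pi_0$, which is a product measure. Our rates are expressed through
\begin{equation}\label{RN}
\RN:=1+\int_{\R^d}\min\left(|\dv K_1|^2,\,N|\dv K_1|\right)dx\ \le\ 1+N^{2-p}\|\dv K_1\|_{L^p}^p.
\end{equation}

\begin{theorem}\label{thmchaos}
Assume $(\mathbf A)$, $(\mathbf B)$ and $(\mathbf C)$. There is a constant $C$, depending only on $d,K,\rho_0$ and $T$, such that the following holds for all $N\ge2$ and all $\nu_1,\dots,\nu_N\in\mathcal P(\D)$. Let the data have a law $P_0$ with $H_0:=H(P_0\mid\Pi_0)\le N$, and let $P_t$ be the law of $(X^i_t,W^i)_{i\le N}$. Then
\begin{equation}\label{mainent}
\sup_{t\le T}H(P_t\mid\Pi_t)\le C(H_0+\RN),
\end{equation}
\begin{equation}\label{mainpath}
\frac1N\sum_{i=1}^N\E\|X^i-\bar X^i\|_T\le C\sqrt{\frac{H_0+\RN}{N}}.
\end{equation}
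(Proof given in Section \ref{secparticles}.)
\end{theorem}

\begin{corollary}\label{coriid}
Under the same assumptions, let the pairs $(X^i_0,W^i)$ be i.i.d. with law $\rho_0\otimes\nu$. Then, with $C$ independent of $\nu$, for $1\le k\le N$, $t\le T$ and $0\le a\le N$,
$$H\left(\Law(X^1_t,\dots,X^k_t)\mid\rho_t^{\otimes k}\right)\le\frac{Ck\RN}{N},\qquad \E\|X^1-\bar X^1\|_T\le C\sqrt{\frac{\RN}{N}},$$
$$\PP\left(\frac1N\sum_{i=1}^N\|X^i-\bar X^i\|_T>C\sqrt{\frac{\RN+a}{N}}\right)\le e^{-a}.$$
\end{corollary}

\subsubsection{Results for Riesz interactions}
Set $K^{(s)}(x):=x|x|^{-s-2}$. This is the repulsive force of the potential $|x|^{-s}/s$, or of $-\log|x|$ when $s=0$.

\begin{corollary}\label{corriesz}
Let $-1\le s<d-2$, let $J$ be an antisymmetric matrix, and let $K=(I+J)K^{(s)}$. If $\rho_0$ satisfies $(\mathbf C)$, then Theorems \ref{thmwp} and \ref{thmchaos} and Corollary \ref{coriid} apply, for every noise, with the following orders.
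\end{corollary}

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Range & Entropy $\RN$ & Trajectories $\sqrt{\RN/N}$\\
\hline
$s+2<d/2$ & $1$ & $N^{-1/2}$\\
\hline
$s+2=d/2$ & $\log N$ & $(\log N/N)^{1/2}$\\
\hline
$d/2<s+2<d$ & $N^{2-d/(s+2)}$ & $N^{-(d-2-s)/(2s+4)}$\\
\hline
\end{tabular}
\end{center}

Above the Coulomb exponent even qualitative convergence fails.

\begin{theorem}\label{thmcollapse}
Let $d\ge2$, $s>d-2$ and $K=K^{(s)}$. Let $\rho_0$ be any probability density and let $\epsilon\in(0,1)$. There are a law $\nu\in\mathcal P(\D)$ and integers $N_k\to\infty$ with the following properties.
\begin{itemize}
\item A process $W$ with law $\nu$ has $C^\infty$ paths, and $\PP(W\equiv0)\ge1-\epsilon$.
\item If $\rho_0$ has compact support, then $\|W\|_T$ is bounded. If $\rho_0$ has a finite exponential moment of some order, then so does $\|W\|_T$.
\item Take $N=N_k$ and i.i.d. data of law $\rho_0\otimes\nu$. With probability tending to one as $k\to\infty$, the system \eqref{ps} has a collision-free (hence unique) solution on $[0,T]$, and
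\begin{equation}\label{collapse}
\max_{i,j\le N_k}|X^i_T-X^j_T|\le\frac1k.
\end{equation}
\end{itemize}
In particular, $\Law(X^1_T,X^2_T)$ does not converge to $\rho\otimes\rho$ for any density $\rho$. (Proof given in Section \ref{seccollapse}.)
\end{theorem}

\subsection{A list of remarks}

\begin{remark}[Deterministic and dependent noises]
The laws $\nu_i$ may be Dirac masses and may depend on $N$. Thus Theorem \ref{thmchaos} holds for every choice of $N$ forcing paths, with one constant. By conditioning, it holds for noises with any dependence among themselves, provided they are independent of the initial positions. The field $E$ is then the one generated by the empirical law of the $N$ paths.
\end{remark}

\begin{remark}[The Coulomb case]\label{remcoulomb}
At $s=d-2$, $d\ge2$, the entropy is not $o(N)$ even when $W=0$. Indeed, write $S(\rho)=\int\rho\log\rho$. Let $\rho_0$ be bounded with $S(\rho_0)$ finite, and let $\rho_t$ be a solution of \eqref{mv} with Lipschitz field. Since $\dv E_t=c_d\rho_t$ with $c_d>0$, Liouville's formula gives $\rho_t\le\|\rho_0\|_\infty$ and $S(\rho_t)<S(\rho_0)$ for $t>0$. The particles never collide, and their velocity field is divergence free away from collisions. Hence, for i.i.d. initial positions,
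$$\frac1NH\left(\Law(X^1_t,\dots,X^N_t)\mid\rho_t^{\otimes N}\right)=S(\rho_0)-\E\log\rho_t(X^1_t).$$
If this tended to zero along a subsequence, then $\Law(X^1_t)\to\rho_t$ in total variation, by \eqref{subadd} and Pinsker's inequality. As $\log\rho_t$ is bounded above, the right side would then have lower limit at least $S(\rho_0)-S(\rho_t)>0$, a contradiction.

We do not know whether \emph{weak} propagation of chaos holds for every noise at the single exponent $s=d-2$.
\end{remark}

\begin{remark}[What is not claimed]
The noise in Theorem \ref{thmcollapse} is built for the purpose. The theorem shows that a super-Coulomb result must use some property of the noise, and it does not decide the case of fractional Brownian motion. Also, while $N^{-1/2}$ is the classical rate of the Lipschitz theory, we do not prove that the other two rows of the table are optimal.
\end{remark}

\begin{remark}[Origin of the ingredients]
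The cancellation that centers $\varphi$ in both variables is due to Jabin and Wang \cite{JW}, whose exponential estimate requires two-sided control of $\varphi$. Proposition \ref{pair} is a high temperature bound for the partition function of a repulsive gas. Related equilibrium estimates for singular potentials appear in \cite{DJ1}, and our proof is a cavity argument in the style of \cite{Tal}. The sign of $\dv K^{(s)}$ for $s<d-2$ is used in \cite{RS} to control the It\^o correction. Constructing singular flows from a two-point inequality and a density bound follows Crippa and De Lellis \cite{CD}.
\end{remark}

\section{The limit equation, proof of Theorem \ref{thmwp} (1)}\label{seclimit}

In Sections \ref{seclimit} and \ref{secparticles} we assume $(\mathbf A)$--$(\mathbf C)$, and $C$ denotes a constant depending only on $d,K,\rho_0,T$. Put $\psi:=\dv K$ and $M:=e^{C_1T}\|\rho_0\|_\infty$.

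By $(\mathbf A)$ and \eqref{lusin}, there is a nonnegative $h\in L^p+L^\infty$ such that
\begin{equation}\label{twopoint}
|K(x)-K(y)|\le|x-y|\,(h(x)+h(y))
\end{equation}
for all $x,y$ outside a null set. By H\"older's inequality there is $\Lambda<\infty$ such that
\begin{equation}\label{conv}
\left\|(|K|+|\nabla K|+h)*\rho\right\|_\infty\le\Lambda\quad\text{for every probability density }\rho\le M.
\end{equation}

Let $\mathcal V$ be the set of Borel fields $E:[0,T]\times\R^d\to\R^d$ such that $\|E_t\|_\infty\le\Lambda$, $\Lip(E_t)\le\Lambda$ and $\dv E_t\ge-C_1$ for all $t$. It is complete for the uniform norm. For $E\in\mathcal V$ and $w\in\D$, let $\Psi^w_t$ be the flow of
$$\dot y=E_t(y+w_t),$$
and let $f^w_t$ be the image of $\rho_0$ under $\Psi^w_t$. The maps $\Psi^w_r\circ(\Psi^w_t)^{-1}$ have Lipschitz constant at most $e^{\Lambda T}$. Liouville's formula, applied to mollifications of $E$, gives $f^w_t\le M$.

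\begin{proof}[Proof of Theorem \ref{thmwp} (1)]
For $E\in\mathcal V$ set $X^E_t:=\Psi^W_t(\bar X_0)+W_t$. Its density is
\begin{equation}\label{mixture}
\rho^E_t(x)=\int_\D f^w_t(x-w_t)\,\nu(dw)\le M.
\end{equation}
Define $\Phi(E)_t:=K*\rho^E_t$. By \eqref{conv} and $\psi\ge-C_1$, the map $\Phi$ sends $\mathcal V$ into itself. For $E,E'\in\mathcal V$, Gronwall's lemma gives the deterministic bound
$$|X^E_t-X^{E'}_t|\le e^{\Lambda T}\int_0^t\|E_r-E'_r\|_\infty dr.$$
Together with \eqref{twopoint} and \eqref{conv}, this yields
$$
\begin{aligned}
|\Phi(E)_t(x)-\Phi(E')_t(x)|&\le\E\left[|X^E_t-X^{E'}_t|\left(h(x-X^E_t)+h(x-X^{E'}_t)\right)\right]\\
&\le C\int_0^t\|E_r-E'_r\|_\infty dr.
\end{aligned}
$$
So $\Phi$ has a unique fixed point $E$, which is the uniform limit of the iterates $E^n:=\Phi^n(0)$. The process $X^E$ is a strong solution of \eqref{mv}.

Conversely, take any solution with bounded densities. Its field $K*\rho_t$ is bounded and Lipschitz with divergence at least $-C_1$. Thus $\rho_t\le M$, and the field lies in $\mathcal V$ and is a fixed point of $\Phi$. The solution therefore equals $X^E$.
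\end{proof}

The entropy computation needs one more estimate, which is again uniform in the noise.

\begin{proposition}\label{loglip}
Let $E$ be the fixed point. There is $L=L(d,K,\rho_0,T)$ such that $\ell^w(t,y):=\log f^w_t(y)$ is $L$-Lipschitz in $y$ for all $t$ and $w$. Moreover $\ell^w$ is Lipschitz in $(t,y)$, and almost everywhere
\begin{equation}\label{ell}
\partial_t\ell^w+E_t(y+w_t)\cdot\nabla\ell^w=-\dv E_t(y+w_t).
\end{equation}
\end{proposition}

\begin{proof}
For any field in $\mathcal V$ whose gradient is uniformly Lipschitz in space, Liouville's formula reads
\begin{equation}\label{liouville}
\log f^w_t(\Psi^w_t(y))=\log\rho_0(y)-\int_0^t\dv E_r(\Psi^w_r(y)+w_r)\,dr.
\end{equation}
Hence $\Lip(\log f^w_t)\le C+C\int_0^t\Lip(\nabla E_r)dr$. By \eqref{mixture}, $\log\rho^E_t$ obeys the same bound. Since $|\nabla\rho|\le\Lip(\log\rho)\rho$, \eqref{conv} gives
$$\Lip(\nabla\Phi(E)_t)\le C\Lip(\log\rho^E_t)\le C+C\int_0^t\Lip(\nabla E_r)\,dr.$$
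By induction $\Lip(\nabla E^n_t)\le Ce^{Ct}$ for all $n$, and this bound passes to the uniform limit. So \eqref{liouville} holds for the fixed point. All the claims follow from it, because the flow is bi-Lipschitz and has bounded speed.
\end{proof}

\section{An entropy inequality for nonnegative pair functions}\label{secpair}

Let $(S_i,\pi_i)$, $1\le i\le N$, be probability spaces and let $\pi=\bigotimes_i\pi_i$. For $i\ne j$ let $\phi_{ij}$ be a bounded measurable function on $S_i\times S_j$, with $\phi_{ij}(z,z')=\phi_{ji}(z',z)$. Set
$$m_{ij}(z):=\int\phi_{ij}(z,z')\,\pi_j(dz'),\qquad
\bar\phi_{ij}(z,z'):=\phi_{ij}(z,z')-m_{ij}(z)-m_{ji}(z')+\int m_{ij}\,d\pi_i.$$
Write $\Theta_N(a):=\min(a^2,Na)$ for $a\ge0$.

\begin{proposition}\label{pair}
Assume that for all $i\ne j$,
$$\phi_{ij}\ge0,\qquad m_{ij}\le\frac14,\qquad\iint\Theta_N(\phi_{ij})\,d\pi_i\,d\pi_j\le R.$$
Then every probability measure $P$ on $\prod_iS_i$ satisfies
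$$-\frac1N\sum_{i<j}\int\bar\phi_{ij}(z_i,z_j)\,dP\le2H(P\mid\pi)+6R.$$
\end{proposition}

The point is that $\sup\phi_{ij}$ does not appear. We begin with a bound in terms of the $L^2$ norm.

\begin{lemma}\label{cavity}
If $\phi_{ij}\ge0$, $m_{ij}\le\frac14$ and $\|\phi_{ij}\|^2_{L^2(\pi_i\otimes\pi_j)}\le R$ for all $i\ne j$, then
$$\log\int\exp\Big(-\frac1N\sum_{i<j}\bar\phi_{ij}(z_i,z_j)\Big)d\pi\le4R.$$
\end{lemma}

\begin{proof}
Let $T_{ij}:L^2(\pi_j)\to L^2(\pi_i)$ be the integral operator with kernel $\bar\phi_{ij}$. It is the operator with kernel $\phi_{ij}$, composed on both sides with the projection onto functions of mean zero. Using Schur's test, we have
\begin{equation}\label{Tfacts}
T_{ij}1=0,\qquad\|T_{ij}\|\le\tfrac14,\qquad\|\bar\phi_{ij}\|_{L^2}^2\le R,\qquad\bar\phi_{ij}\ge-\tfrac12.
\end{equation}
For $x\ge-\frac12$ we will use $1-x\le e^{-x}\le1-x+x^2$ and $|e^{-x}-1|\le e^{1/2}|x|$.

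Step 1. For $A\subset\{1,\dots,N\}$ put
$$Z_A:=\int\exp\Big(-\frac1N\sum_{i<j,\ i,j\in A}\bar\phi_{ij}(z_i,z_j)\Big)d\pi,$$
and let $\langle\cdot\rangle_A$ be the expectation under the corresponding Gibbs measure on $(z_i)_{i\in A}$. For $k\notin A$ and $z\in S_k$ define
$$\eta_{A,k}(z):=\frac1N\sum_{i\in A}\bar\phi_{ki}(z,z_i),\qquad
a:=\max_{A,\ k\notin A}\left\langle\|\eta_{A,k}\|^2_{L^2(\pi_k)}\right\rangle_A<\infty.$$
Then $\eta_{A,k}\ge-\frac12$ and $\int\eta_{A,k}\,d\pi_k=0$. Therefore
\begin{equation}\label{ratio}
1\le\frac{Z_{A\cup\{k\}}}{Z_A}=\Big\langle\int e^{-\eta_{A,k}}d\pi_k\Big\rangle_A\le1+a.
\end{equation}
It suffices to show $a\le4R/N$.

Step 2. Fix $A$ and $k\notin A$, and expand the square:
$$\|\eta_{A,k}\|^2_{L^2}=\frac1{N^2}\sum_{i,j\in A}q_{ij}(z_i,z_j),\qquad q_{ij}(z,z'):=\int\bar\phi_{ki}(y,z)\bar\phi_{kj}(y,z')\,\pi_k(dy).$$
Under $\langle\cdot\rangle_A$, the density of $z_i$ with respect to $\pi_i$ is
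$$\frac{Z_{A\setminus\{i\}}}{Z_A}\left\langle e^{-\eta_{A\setminus\{i\},i}(z)}\right\rangle_{A\setminus\{i\}}\le e^{1/2}.$$
So the diagonal terms satisfy $\langle q_{ii}(z_i,z_i)\rangle_A\le e^{1/2}R$.

For $i\ne j$ put $B=A\setminus\{i,j\}$. Then
$$\langle q_{ij}(z_i,z_j)\rangle_A=\frac{Z_B}{Z_A}\Big\langle\iint q_{ij}(z,z')\,e^{-\bar\phi_{ij}(z,z')/N}e^{-\eta_{B,i}(z)}e^{-\eta_{B,j}(z')}\pi_i(dz)\pi_j(dz')\Big\rangle_B,$$
and $Z_B/Z_A\le1$ by \eqref{ratio}. Since $q_{ij}$ is the kernel of $T_{ki}^*T_{kj}$, we have $\|q_{ij}\|_{L^2}\le\frac14\sqrt R$. Replacing $e^{-\bar\phi_{ij}/N}$ by $1$ thus changes the double integral by at most
$$\frac{e^{3/2}}N\|q_{ij}\|_{L^2}\|\bar\phi_{ij}\|_{L^2}\le\frac{e^{3/2}R}{4N}.$$
After this replacement, since $T_{ki}$ and $T_{kj}$ annihilate constants, the double integral equals
$$\left(T_{ki}(e^{-\eta_{B,i}}-1),\ T_{kj}(e^{-\eta_{B,j}}-1)\right)_{L^2(\pi_k)}.$$
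Its absolute value is at most $\frac e{16}\|\eta_{B,i}\|_{L^2}\|\eta_{B,j}\|_{L^2}$, whose $\langle\cdot\rangle_B$ average is at most $\frac e{16}a$.

Summing over $i,j$ and maximizing over $A,k$, we get
$$a\le\Big(e^{1/2}+\frac{e^{3/2}}4\Big)\frac RN+\frac e{16}a\le\frac{3R}N+\frac a4.$$
Hence $a\le4R/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pair}]
Write $\phi_{ij}=\phi'_{ij}+\phi''_{ij}$ with $\phi'_{ij}=\min(\phi_{ij},N)$. Both $(\phi'_{ij})^2$ and $N\phi''_{ij}$ are at most $\Theta_N(\phi_{ij})$. By Lemma \ref{cavity} and \eqref{dv}, the functions $\phi'_{ij}$ contribute at most $H(P\mid\pi)+4R$.

Let $m''_{ij}$ be the partial integrals of $\phi''_{ij}$. Since $\phi''_{ij}\ge0$,
$$-\frac1N\sum_{i<j}\bar\phi''_{ij}(z_i,z_j)\le\sum_iM_i(z_i),\qquad M_i:=\frac1N\sum_{j\ne i}m''_{ij}.$$
Here $0\le M_i\le\frac14$ and $\int M_i\,d\pi_i\le R/N$. Thus
$$\log\int e^{\sum_iM_i(z_i)}d\pi\le\sum_i2\int M_i\,d\pi_i\le2R.$$
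By \eqref{dv}, the functions $\phi''_{ij}$ contribute at most $H(P\mid\pi)+2R$.
\end{proof}

\section{The particle system}\label{secparticles}

Fix $N$. Let $\zeta_\delta$ be a smooth probability density supported in the ball of radius $\delta$, and write $K^\delta=K*\zeta_\delta$, $\psi^\delta=\psi*\zeta_\delta$ and $h^\delta=h*\zeta_\delta$. The kernel $K^\delta$ is smooth and bounded with bounded derivatives. It satisfies $(\mathbf B)$ everywhere with the same constants, and it satisfies \eqref{twopoint} with $h^\delta$. Let $X^\delta$ solve \eqref{ps} with $K^\delta$ in place of $K$. The objects $E$, $\bar X^i$ and $\Pi_t$ always refer to the original kernel.

\subsection{The entropy estimate}

\begin{proposition}\label{mollified}
There is $\delta_N>0$ such that \eqref{mainent} and \eqref{mainpath} hold for $X^\delta$ whenever $\delta\le\delta_N$.
\end{proposition}

\begin{proof}
Put $\kappa^\delta:=|\dv K_1|*\zeta_\delta$. The function $\Theta_N$ is $2N$-Lipschitz and $\kappa^\delta\to|\dv K_1|$ in $L^1$. So we can choose $\delta_N\le1/N$ such that
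\begin{equation}\label{deltaN}
\int\Theta_N(\kappa^\delta)\,dx\le\RN\qquad\text{for }\delta\le\delta_N.
\end{equation}
We drop $\delta$ from $X^\delta$, and write $H_t=H(P_t\mid\Pi_t)$ and $Y^i=X^i-W^i$. Define the force error and the conditional score by
$$e^i_t:=\frac1N\sum_{j\ne i}K^\delta(X^i_t-X^j_t)-E_t(X^i_t),\qquad u_t(x,w):=\nabla\ell^w(t,x-w_t).$$
We set $u_t=0$ where the gradient does not exist, so that $|u_t|\le L$ everywhere.

Step 1. We differentiate the entropy. Given the noises, $Y$ solves an ODE with a bounded field that is smooth in space. Let $F_t$ be the density of $(Y_t,W)$ with respect to $dy\otimes\nu_1\otimes\dots\otimes\nu_N$. By Liouville's formula,
$$\log F_t(Y_t,W)=\log F_0(Y_0,W)-\frac1N\sum_{i\ne j}\int_0^t\psi^\delta(X^i_r-X^j_r)\,dr.$$
The conditional law of $Y^i_t$ given $W$ has a density. So the chain rule and \eqref{ell} apply almost surely for almost every $t$, and they give
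$$\frac d{dt}\ell^{W^i}(t,Y^i_t)=e^i_t\cdot u_t(X^i_t,W^i)-\dv E_t(X^i_t).$$
Now $H_t=\E[\log F_t(Y_t,W)-\sum_i\ell^{W^i}(t,Y^i_t)]$, and the time derivatives above are bounded. Hence $H_t$ is Lipschitz, and for almost every $t$,
\begin{equation}\label{Hprime}
H_t'=-\sum_i\E\Big[\frac1N\sum_{j\ne i}\psi^\delta(X^i_t-X^j_t)-\dv E_t(X^i_t)+e^i_t\cdot u_t(X^i_t,W^i)\Big].
\end{equation}

Step 2. We add random signs. Fix such a $t$, and fix $\lambda\in[0,1]$. Given $(X_t,W)$, sample $\theta^1,\dots,\theta^N\in\{-1,1\}^d$ with all coordinates independent, the coordinate $\theta^i_a$ having mean $\lambda\operatorname{sgn}((e^i_t)_a)$. Then
\begin{equation}\label{signs}
\E[e^i_t\cdot\theta^i]\ge\lambda\,\E|e^i_t|.
\end{equation}
Let $\widehat P$ be the joint law of the triples $Z^i=(X^i_t,W^i,\theta^i)$. Let $\pi_i$ be the product of the $i$-th factor of $\Pi_t$ with the uniform law on $\{-1,1\}^d$. A sign with mean $\pm\lambda$ has relative entropy at most $\lambda^2$ with respect to a fair sign. By the chain rule for relative entropy,
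\begin{equation}\label{signcost}
H(\widehat P\mid\pi)\le H_t+dN\lambda^2.
\end{equation}

Step 3. We center the pair sum. For $z=(x,w,\theta)$ and $z'=(x',w',\theta')$ set
$$\varphi(z,z'):=\psi^\delta(x-x')+K^\delta(x-x')\cdot(u_t(x,w)-\theta).$$
Under $\pi_i$ the sign $\theta$ is independent of $(x,w)$ and centered, and the density of $x$ given $w$ is $f^w_t(x-w_t)$, which lies in $W^{1,1}$. Therefore, for every $z'$,
\begin{equation}\label{cancel}
\int\varphi(z,z')\,\pi_i(dz)=\int\nu_i(dw)\int\dv_x\left(K^\delta(x-x')f^w_t(x-w_t)\right)dx=0.
\end{equation}
Let $\rho^j_t$ be the $x$-marginal of $\pi_j$. It satisfies $\rho^j_t\le M$ and $\Lip(\log\rho^j_t)\le L$, and $\rho_t=\frac1N\sum_j\rho^j_t$. Put
$$\varphi_j(z):=\int\varphi(z,z')\,\pi_j(dz')=\psi^\delta*\rho^j_t(x)+K^\delta*\rho^j_t(x)\cdot(u_t(x,w)-\theta).$$
By \eqref{conv}, $|\varphi_j|\le C$. Also $|\zeta_\delta*\rho_t-\rho_t|\le C\delta\rho_t$ and $\delta\le1/N$. Using \eqref{conv} again,
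\begin{equation}\label{meanfield}
\Big|\frac1N\sum_{j\ne i}\varphi_j(z)-\dv E_t(x)-E_t(x)\cdot(u_t(x,w)-\theta)\Big|\le\frac CN.
\end{equation}
Combining \eqref{Hprime}, \eqref{signs} and \eqref{meanfield}, we obtain
\begin{equation}\label{centered}
H_t'+\lambda\sum_i\E|e^i_t|\le-\frac1N\sum_{i\ne j}\E\left[\varphi(Z^i,Z^j)-\varphi_j(Z^i)\right]+C.
\end{equation}

Step 4. We use the repulsion. Since $|u_t-\theta|\le L+\sqrt d$, assumption $(\mathbf B)$ with $\epsilon=(L+\sqrt d)^{-1}$ gives a constant $C_*=C_*(d,K,\rho_0,T)$ such that
$$-C_*\le\varphi(z,z')\le C_*\left(1+\kappa^\delta(x-x')\right).$$
For a constant $c\in(0,1]$ define
$$\phi_{ij}(z,z'):=c\left(\varphi(z,z')+\varphi(z',z)+2C_*\right)\ge0.$$
We have $\rho^j_t\le M$ and $\|\kappa^\delta\|_{L^1}=\|\dv K_1\|_{L^1}$. So we can fix $c=c(d,K,\rho_0,T)$ such that $m_{ij}\le\frac14$. By \eqref{deltaN} and the inequality $\Theta_N(a+b)\le4\Theta_N(a)+4\Theta_N(b)$,
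$$\iint\Theta_N(\phi_{ij})\,d\pi_i\,d\pi_j\le C\RN.$$
Finally, \eqref{cancel} shows that
$$\bar\phi_{ij}(z,z')=c\left(\varphi(z,z')-\varphi_j(z)\right)+c\left(\varphi(z',z)-\varphi_i(z')\right).$$
Thus Proposition \ref{pair} applies to the right side of \eqref{centered}. With \eqref{signcost}, it yields
\begin{equation}\label{master}
H_t'+\lambda\sum_{i=1}^N\E|e^i_t|\le C\left(H_t+N\lambda^2+\RN\right)\qquad\text{for all }\lambda\in[0,1].
\end{equation}

Step 5. Taking $\lambda=0$ and applying Gronwall's lemma proves \eqref{mainent}. Next let $\gamma=(H_0+\RN)/N$, which is at most $C$, and take $\lambda=\min(1,\sqrt\gamma)$. Integrating \eqref{master} and using $H_T\ge0$, we get
$$\frac1N\sum_i\E\int_0^T|e^i_t|\,dt\le\frac{C\gamma}\lambda\le C\sqrt\gamma.$$
Since $E$ is $\Lambda$-Lipschitz, $\|X^i-\bar X^i\|_T\le e^{\Lambda T}\int_0^T|e^i_t|\,dt$. This proves \eqref{mainpath}.
\end{proof}

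\subsection{Proof of Theorem \ref{thmwp} (2)}

\begin{proof}
The data have law $\Pi_0$. For a function $q\ge0$ write $[q]:=\sup_x\int_{B(x,1)}q$. Note that $[h^\delta]\le[h]<\infty$, and that $[\,|K^\delta-K|\,]\to0$ as $\delta\to0$. Suppose $X$ is a process whose conditional densities given $W$ are at most $c$, and put $Y=X-W$. Integrating first in $y^i$, we find for $i\ne j$ that
\begin{equation}\label{local}
\E\int_0^Tq(X^i_t-X^j_t)1_{\{|Y_t|\le R\}}\,dt\le C(c,d,N,R,T)\,[q].
\end{equation}

Uniqueness. Let $X,\tilde X$ be regular solutions with the same data. The paths of $Y$ and $\tilde Y$ are continuous, hence bounded. By \eqref{local},
$$A:=\sum_{i\ne j}\int_0^T\left(h(X^i_t-X^j_t)+h(\tilde X^i_t-\tilde X^j_t)\right)dt<\infty\quad\text{almost surely},$$
and the differences avoid the null set in \eqref{twopoint} for almost every $t$. Then \eqref{twopoint} and Gronwall's lemma give $X=\tilde X$.

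Existence. Since $\psi^\delta\ge-C_1$, each $X^\delta$ is regular with $c=M^N$. By Proposition \ref{mollified} and the bound $\|\bar X^i-W^i\|_T\le|X^i_0|+\Lambda T$, the random variables $\|Y^\delta\|_T$, $\delta\le\delta_N$, are tight. Gronwall's lemma gives
$$\sum_i\|Y^{\delta,i}-Y^{\delta',i}\|_T\le N\,B_{\delta,\delta'}\exp(A_{\delta,\delta'}),$$
where $A_{\delta,\delta'}$ is defined like $A$ from $h^\delta$, $X^\delta$ and $X^{\delta'}$, and
$$B_{\delta,\delta'}:=\sum_{i\ne j}\int_0^T|K^\delta-K^{\delta'}|(X^{\delta',i}_t-X^{\delta',j}_t)\,dt.$$
By tightness and \eqref{local}, the family $A_{\delta,\delta'}$ is tight and $B_{\delta,\delta'}\to0$ in probability as $\delta,\delta'\to0$. So $X^\delta$ converges uniformly in probability to a process $X$. The limit is adapted to the data and inherits the density bound $M^N$. Finally,
$$|K^\delta(x)-K(y)|\le|K^\delta-K|(x)+|x-y|(h(x)+h(y)),$$
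so \eqref{local} shows that the drift integrals converge in probability. Hence $X$ solves \eqref{ps}.
\end{proof}

\subsection{Proof of Theorem \ref{thmchaos} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thmchaos}]
We have shown that $X^\delta\to X$ uniformly in probability under $\Pi_0$. The same holds under $P_0\ll\Pi_0$. Let $\delta\to0$ in Proposition \ref{mollified}, using lower semicontinuity of relative entropy for \eqref{mainent} and Fatou's lemma for \eqref{mainpath}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coriid}]
Here $H_0=0$, and the particles are exchangeable by uniqueness. The first two bounds follow from \eqref{mainent}, \eqref{subadd} and \eqref{mainpath}. For the third, take the constant of \eqref{mainpath}, and suppose that the event $A$ in question has probability greater than $e^{-a}$. Then $P_0:=\Pi_0(\cdot\mid A)$ has $H_0<a$, and \eqref{mainpath} for this $P_0$ contradicts the definition of $A$.
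\end{proof}

\begin{proof}[Proof of Corollary \ref{corriesz}]
Take $K_1=\chi K$, where $\chi$ is a smooth compactly supported function equal to $1$ near the origin. As $s\ge-1$, the remainder $K_2$ is bounded and Lipschitz. So $(\mathbf A)$ holds for any $p\le 2$ with $1<p<d/(s+2)$. Since $K^{(s)}$ is a gradient, $JK^{(s)}$ is divergence free, and
$$\dv K=(d-2-s)|x|^{-s-2},\qquad|K|\le C|x|^{-s-1}.$$
This gives $(\mathbf B)$. The orders of $\RN$ follow by splitting the integral \eqref{RN} at $|x|=N^{-1/(s+2)}$.
\end{proof}

\section{Super-Coulomb interactions, proof of Theorem \ref{thmcollapse}}\label{seccollapse}

In this section $d\ge2$ and $s>d-2$. In particular $s>0$, and $K=-\nabla g$ with $g(x)=|x|^{-s}/s$. Let $\sigma$ be the uniform probability measure on the unit sphere $\mathbb S^{d-1}$.

\subsection{The potential of a shell}
For $|y|<1$ define
$$G(y):=\int g(y-\omega)\,\sigma(d\omega).$$

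\begin{lemma}\label{shell}
The function $G$ is positive, smooth, radial and convex on the open unit ball. Moreover $y\cdot\nabla G(y)\ge0$, and $y\cdot\nabla G(y)\to\infty$ as $|y|\to1$.
\end{lemma}

\begin{proof}
For unit vectors $e$ and $\omega$ we have $|re-\omega|=|e-r\omega|$. So $G(re)$ is the mean of $g$ over the sphere of radius $r$ around $e$. Let $(a)_n$ denote the rising factorial. Averaging the Taylor series of $g$ at $e$ gives Pizzetti's formula: for small $r$,
$$G(re)=\sum_{n\ge0}\frac{r^{2n}\Delta^ng(e)}{4^nn!\,(d/2)_n}.$$
Since $\Delta|x|^{-s}=s(s+2-d)|x|^{-s-2}$ away from the origin, this reads
\begin{equation}\label{series}
G(y)=\frac1s\sum_{n\ge0}c_n|y|^{2n},\qquad c_n=\frac{(s/2)_n\,((s+2-d)/2)_n}{n!\,(d/2)_n}.
\end{equation}
All $c_n$ are positive because $s>d-2$, and $c_n\asymp n^{s-d}$ by Stirling's formula. Both sides of \eqref{series} are real analytic in the open unit ball, so they agree there. Each term is convex. Finally $\sum_nnc_n=\infty$, because $s-d+1>-1$.
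\end{proof}

\subsection{The averaged system}
Fix $N$, a partition of $\{1,\dots,N\}$ into nonempty sets $I$ and $J$, and smooth paths $w^j\in\D$ for $j\in J$. Fix a smooth function $R:[0,T]\to(0,\infty)$. The particles in $J$ will be driven by the paths $w^j$. Those in $I$ will all be driven by $R(t)\omega(t)$, where $\omega(t)$ moves on $\mathbb S^{d-1}$.

Write $Z^j=X^j$ for $j\in J$ and $Z^i=X^i-R\omega$ for $i\in I$, so that $Z^i$ is the center of a sphere. Then \eqref{ps} becomes $\dot Z=B(t,Z,\omega(t))$, where
$$
\begin{aligned}
B^j&=\frac1N\sum_{j'\in J\setminus\{j\}}K(Z^j-Z^{j'})+\frac1N\sum_{i\in I}K(Z^j-Z^i-R\omega)+\dot w^j,&&j\in J,\\
B^i&=\frac1N\sum_{i'\in I\setminus\{i\}}K(Z^i-Z^{i'})+\frac1N\sum_{j\in J}K(Z^i+R\omega-Z^j),&&i\in I.
\end{aligned}
$$
Let $\bar B$ be the average of $B$ over $\omega\sim\sigma$. Call a pair of distinct indices \emph{alike} if both lie in $I$ or both lie in $J$. Define the open set
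$$\Omega:=\left\{U\in(\R^d)^N:\ U^a\ne U^b\text{ for alike pairs},\quad|U^j-U^i|<1\text{ for }i\in I,\ j\in J\right\}.$$

\begin{lemma}\label{confine}
If $Z_0/R(0)\in\Omega$, then the solution of $\dot Z=\bar B(t,Z)$ exists on $[0,T]$, and $Z_t/R(t)$ stays in a compact subset of $\Omega$.
\end{lemma}

\begin{proof}
By homogeneity of $g$, the variable $U=Z/R$ solves
\begin{equation}\label{Ueq}
\dot U=\alpha(t)\left(-\nabla\mathcal E(U)+\beta(t)U+\xi(t)\right),
\end{equation}
where $\alpha=R^{-s-2}>0$, the scalar $\beta$ and the vector $\xi$ are smooth functions of time, and
$$\mathcal E(U):=\frac1N\sum_{\{a,b\}\text{ alike}}g(U^a-U^b)+\frac1N\sum_{i\in I,\ j\in J}G(U^j-U^i).$$
Consider the maximal solution in $\Omega$. The bounds below are uniform on its interval of existence, with constants that may depend on $N$ and on the data.

Step 1. Since $\mathcal E$ is translation invariant, $\sum_aU^a$ solves a linear ODE. All mutual distances in $\Omega$ are less than $2$. Hence $U$ is bounded.

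Step 2. By \eqref{Ueq} and Young's inequality,
$$\frac d{dt}\mathcal E(U)\le\frac\alpha4|\beta U+\xi|^2\le C.$$
All terms of $\mathcal E$ are positive, so the distances within alike pairs are bounded below. As $G$ is convex, it follows that $\nabla^2\mathcal E(U_t)\ge-C$.

Step 3. The vector $V:=\dot U/\alpha$ satisfies
$$\dot V=-\alpha\nabla^2\mathcal E(U)V+\alpha\beta V+\dot\beta U+\dot\xi.$$
Thus $\frac d{dt}|V|^2\le C|V|^2+C$. So $V$ is bounded, and therefore so is $\nabla\mathcal E(U)$.

Step 4. We have
$$U\cdot\nabla\mathcal E(U)=-\frac1N\sum_{\{a,b\}\text{ alike}}|U^a-U^b|^{-s}+\frac1N\sum_{i\in I,\ j\in J}(U^j-U^i)\cdot\nabla G(U^j-U^i).$$
The left side and the first sum are bounded, and the terms of the second sum are nonnegative. So each of these terms is bounded. By Lemma \ref{shell}, $|U^j-U^i|$ stays away from $1$. The solution thus remains in a compact subset of $\Omega$, and it extends to $[0,T]$.
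\end{proof}

\subsection{Realizing the shell by a smooth path}

\begin{proposition}\label{finiteN}
Let $R_0\ge r>0$. There is a sequence of smooth paths $v_n\in\D$ with $\|v_n\|_T\le R_0$ that has the following property. Take any $N$, $I$, $J$ and $(w^j)_{j\in J}$ as above, and drive \eqref{ps} by $W^i=v_n$ for $i\in I$ and $W^j=w^j$ for $j\in J$. For almost every initial configuration $x\in B(0,R_0/2)^N$ and all sufficiently large $n$, the solution is collision-free on $[0,T]$ and
$$\max_{a,b}|X^a_T-X^b_T|\le2r.$$
\end{proposition}

\begin{proof}
Let $R$ be affine with $R(0)=R_0$ and $R(T)=r$. Choose smooth curves $\omega_n:[0,T]\to\mathbb S^{d-1}$, equal to $e_1$ on $[0,1/n]$, such that
\begin{equation}\label{equi}
\sup_{t\le T}\Big|\int_0^t\Big(q(\tau,\omega_n(\tau))-\int q(\tau,\omega)\,\sigma(d\omega)\Big)d\tau\Big|\longrightarrow0
\end{equation}
for every continuous $q$. To construct them, take finitely supported probability measures $\sigma_n\to\sigma$. On each later interval of length $1/n$, let the curve rest at the atoms of $\sigma_n$ for times proportional to their masses, spending a fraction at most $1/n$ of the interval in transit. This is possible because the sphere is connected for $d\ge2$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$, and set
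$$v_n(t):=\chi(nt)R(t)\omega_n(t).$$
Let $Z^n$ have coordinates $X^i-v_n$ for $i\in I$ and $X^j$ for $j\in J$.

For almost every $x$, no difference $x^a-x^b$ with $a\ne b$ lies on the line $\R e_1$. On $[0,1/n]$ the path $v_n$ stays in the segment $[0,R_0]e_1$. So during this time, and near $x$, there are no collisions and the vector field of $Z^n$ is bounded uniformly in $n$. Hence $Z^n_{1/n}=x+O(1/n)$.

After time $1/n$ we have $\dot Z^n=B(t,Z^n,\omega_n(t))$. Since $x/R_0\in\Omega$, Lemma \ref{confine} provides the averaged solution $Z$ started at $x$. It also provides $\eta>0$ such that $z/R(t)$ lies in a fixed compact subset of $\Omega$ whenever $|z-Z_t|\le\eta$. In this tube there are no collisions, and $B$ is continuous, bounded and Lipschitz in $z$, uniformly in $t$ and $\omega$. Applying \eqref{equi} to $q(t,\omega)=B(t,Z_t,\omega)$, we find that until $Z^n$ leaves the tube,
$$|Z^n_t-Z_t|\le o(1)+C\int_{1/n}^t|Z^n_\tau-Z_\tau|\,d\tau.$$
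By Gronwall's lemma, $Z^n$ stays in the tube up to time $T$ when $n$ is large.

At time $T$ every particle of $J$ is then within distance $r$ of every center. Each particle of $I$ is its center shifted by the common vector $v_n(T)$, which has length $r$. So all distances between particles are at most $2r$.
\end{proof}

\subsection{Proof of Theorem \ref{thmcollapse}}

\begin{proof}
Step 1. We choose the probabilities. Let $N_0=1$, and for $k\ge1$ set
$$p_k:=\frac{\epsilon\,2^{-k}}{N_{k-1}},\qquad N_k:=\lceil k/p_k\rceil,\qquad p_0:=1-\sum_{k\ge1}p_k\ge1-\epsilon.$$
Choose $R_k\ge1$ with $N_k\int_{|x|\ge R_k/2}\rho_0\le1/k$. The noise law will be $\nu=\sum_{k\ge0}p_k\delta_{w_k}$, where $w_0=0$ and $w_k$ is a smooth path with $\|w_k\|_T\le R_k$. We say that a particle has type $k$ if it draws the index $k$.

For the system of $N_k$ particles, let $A_k$ be the event that no particle has type greater than $k$, that some but not all particles have type $k$, and that all initial positions lie in $B(0,R_k/2)$. Then
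$$\PP(A_k^c)\le N_k\sum_{l>k}p_l+(1-p_k)^{N_k}+p_k^{N_k}+\frac1k\le2^{-k}+e^{-k}+2^{-k}+\frac1k.$$

Step 2. We choose the paths inductively. Suppose $w_0,\dots,w_{k-1}$ are given. Let $v_n$ be the sequence of Proposition \ref{finiteN} for $R_0=R_k$ and $r=1/(2k)$. On $A_k$ there are finitely many possible assignments of types. For each of them the proposition applies, with $I$ the set of particles of type $k$. The initial configuration has a density, so by dominated convergence we can take $w_k:=v_n$ with $n$ so large that
$$\PP\left(A_k\cap\{\text{a collision occurs, or \eqref{collapse} fails}\}\right)\le\frac1k.$$
On $A_k$ the later paths $w_l$, $l>k$, do not enter the system, so their choice does not affect this estimate. This proves the first and third assertions.

Step 3. We check the size of the noise. If $\rho_0$ has compact support, take $R_k$ constant. If $\rho_0$ has an exponential moment, Markov's inequality allows $R_k\le C\log(kN_k)$. Since $k\le1/p_k$, $p_k\le\frac12$ and $N_k\le2k/p_k$, this gives $R_k\le C'\log(1/p_k)$. Then
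$$\E\exp\Big(\frac{\|W\|_T}{2C'}\Big)\le1+\sum_{k\ge1}p_k^{1/2}<\infty.$$

Finally, by \eqref{collapse} any weak limit of $\Law(X^1_T,X^2_T)$ along $N_k$ is carried by the diagonal, which is a null set for $\rho\otimes\rho$ when $\rho$ is a density.
\end{proof}

\section{Conclusion}

For interactions dominated by their divergence, relative entropy proves the mean field limit without a Girsanov transform, It\^o's formula or the Markov property. Close encounters expand volume in configuration space, which lowers the entropy, and this effect outweighs the error caused by the singular force. An additive noise only translates configurations and preserves volume, so the estimates do not see it.

For repulsive Riesz forces the mechanism works exactly when $s<d-2$. For $s>d-2$ no argument can be uniform in the noise, because the mean field limit itself can fail. Two natural cases remain open here. One is weak propagation of chaos under arbitrary noise for the Coulomb kernel. The other is the same question for unbounded divergence free kernels, such as that of point vortices, where $(\mathbf B)$ fails.

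\appendix
\section{Relative entropy and Sobolev functions}\label{app}

For probability measures $P$ and $Q$, set $H(P\mid Q)=\int\log\frac{dP}{dQ}\,dP$ if $P\ll Q$, and $H(P\mid Q)=\infty$ otherwise. For bounded measurable $F$ we have the entropy inequality
\begin{equation}\label{dv}
\int F\,dP\le H(P\mid Q)+\log\int e^F\,dQ.
\end{equation}
Relative entropy does not increase under measurable maps, and on a Polish space it is lower semicontinuous for weak convergence. The chain rule expresses the entropy of a joint law as the entropy of a marginal plus the mean entropy of the conditional laws. It implies that if $P$ is exchangeable on $S^N$ with $k$-th marginal $P^{(k)}$, then
\begin{equation}\label{subadd}
H(P^{(k)}\mid Q^{\otimes k})\le\frac{H(P\mid Q^{\otimes N})}{\lfloor N/k\rfloor}\le\frac{2k}NH(P\mid Q^{\otimes N}).
\end{equation}
See \cite{DE} for these facts. Pinsker's inequality states that $\|P-Q\|_{TV}^2\le2H(P\mid Q)$.

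If $F\in W^{1,p}(\R^d)$ with $p>1$, then for all $x,y$ outside a null set,
\begin{equation}\label{lusin}
|F(x)-F(y)|\le C_d|x-y|\left(\mathcal M|\nabla F|(x)+\mathcal M|\nabla F|(y)\right).
\end{equation}
Here $\mathcal M$ is the Hardy-Littlewood maximal operator, so $\mathcal M|\nabla F|\in L^p$. See \cite{Haj,CD}.

\end{document}
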